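\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sqrtp}{\operatorname{sqrt}}
\newcommand{\nullity}{\operatorname{nullity}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}

\title{Singular ideals and an optimal local criterion for generalized spectral characterizations of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

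\begin{document}
\maketitle

\begin{abstract}
Wang, Tang and Wang recently gave a criterion for a graph to be determined by its generalized spectrum (DGS), assuming that the last invariant factor $d_n$ of its walk matrix $W$ is square-free. We give a stronger criterion which needs no assumption on the invariant factors and treats all primes alike, including $2$. It tests one maximal ideal of $\Z[x]$ at a time, and it is optimal among such tests: if it fails at an ideal, then some controllable graph with the same congruence data, to any prescribed precision, has a generalized cospectral mate arising from that ideal. We also show that the square of the level of the associated orthogonal matrix divides both $d_{n-1}d_n$ and $2^{-\lfloor n/2\rfloor}\det W$. This proves a conjecture of Wang, Luo and Wang. As an application, we construct an infinite family of DGS-graphs that fail the criteria of Wang--Tang--Wang, Guo--Wang--Wang and Xiang.
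\end{abstract}

\section{Introduction}

Let $G$ be a simple graph of order $n\ge2$ with adjacency matrix $A=A(G)=(a_{ij})$. Two graphs are \emph{generalized cospectral} if they are cospectral and so are their complements. If $G$ is generalized cospectral only with graphs isomorphic to it, then $G$ is \emph{determined by its generalized spectrum} (DGS).

Write $e$ for the all-ones vector, $J=ee^\top$, and $\chi(M;x)=\det(xI-M)$. The graph $G$ is \emph{controllable} if its \emph{walk matrix} $W=W(G)=[e,Ae,\ldots,A^{n-1}e]$ is nonsingular. We denote the invariant factors of $W$ by $d_1\mid\cdots\mid d_n$. The number
\[
\omega(G)=2^{-\lfloor n/2\rfloor}\det W
\]
is an integer, and the basic arithmetic criterion is the following theorem of Wang.

\begin{theorem}[\cite{W13,W17}]\label{wang}
If $\omega(G)$ is odd and square-free, then $G$ is DGS.
\end{theorem}

To allow repeated prime factors, Wang, Wang and Zhu \cite{WWZ} introduced $\Phi_p(G;x)$, the greatest common divisor of $\chi(A;x)$ and $\chi(A+J;x)$ over $\F_p$. For a monic polynomial with irreducible factorization $f=\prod f_i^{e_i}$, put $\sqrtp f=\prod f_i^{\lceil e_i/2\rceil}$. Wang, Tang and Wang proved the following conjecture of \cite{WWZ}.

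\begin{theorem}[\cite{WTW}]\label{wtw}
If $d_n$ is square-free and $\deg\sqrtp\Phi_p(G;x)=\nullity_pW$ for every odd prime $p\mid d_n$, then $G$ is DGS.
\end{theorem}

Every maximal ideal of $\Z[x]$ has the form $\m=(p,\phi)$, where $p$ is a prime and $\phi$ is monic and irreducible modulo $p$. Xiang \cite{X} recently proved that almost all graphs are DGS, and the deterministic part of that work gives the next criterion. At odd primes it is equivalent to an earlier criterion of Guo, Wang and Wang \cite{GWW}, who assume that $\omega(G)$ is odd.

\begin{theorem}[\cite{GWW,X}]\label{chain}
Let $G$ be controllable. If there is no maximal ideal $\m$ of $\Z[x]$ such that $\m^2$ contains both $\chi(A;x)$ and $\chi(A+J;x)$, then $G$ is DGS.
\end{theorem}

The purpose of this paper is to find the best possible criterion of this kind.

\begin{definition}\label{sing}
A maximal ideal $\m$ of $\Z[x]$ is \emph{singular} for $G$ if there is a vector $z\in\Z[x]^n$, nonzero modulo $\m$, such that
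\begin{equation}\label{def}
Az\equiv xz,\quad e^\top z\equiv0\pmod{\m},\qquad
\sum_{i<j}(a_{ij}+x)z_iz_j\equiv0\pmod{\m^2}.
\end{equation}
\end{definition}

The last congruence depends only on $z$ modulo $\m$. Thus \eqref{def} is a condition on one eigenspace of $A$ over a finite field; see Lemma \ref{concrete}.

\begin{theorem}\label{main}
A controllable graph with no singular ideal is DGS. Moreover, every singular ideal $\m=(p,\phi)$ of a graph $G$ satisfies
\[
p^{2\deg\phi}\mid\omega(G)\qquad\text{and}\qquad\chi(A;x),\ \chi(A+J;x)\in\m^2 .
\]
\end{theorem}

In particular, only the primes with $p^2\mid\omega(G)$ and the multiple factors $\phi$ of $\Phi_p(G;x)$ have to be tested. Theorem \ref{main} contains Theorem \ref{chain}, and it removes the word ``odd'' from Theorem \ref{wang}. It also contains Theorem \ref{wtw} (Corollary \ref{sqfree}). Example \ref{ex} gives infinitely many graphs covered by Theorem \ref{main} and by none of the other three.

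Our second result applies whether or not singular ideals exist. Let $\QQ(G)$ be the set of rational orthogonal matrices $Q$ such that $Qe=e$ and $Q^\top AQ$ is an adjacency matrix. The \emph{level} $\ell(Q)$ is the least common denominator of the entries of $Q$. It is the exponent of the finite group
\[
T(Q)=(\Z^n+Q\Z^n)/\Z^n,
\]
which we regard as a $\Z[x]$-module with $x$ acting as $A$.

\begin{theorem}\label{level}
Let $G$ be controllable and $Q\in\QQ(G)$. Then

\textup{(i)} $\ell(Q)^2$ divides $d_{n-1}d_n$;

\textup{(ii)} $|T(Q)|^2$, and hence $\ell(Q)^2$, divides $\omega(G)$.
\end{theorem}

Let $v_p$ denote the $p$-adic valuation. Wang, Luo and Wang \cite{WLW} proved $2v_p(\ell(Q))\le v_p(\det W)$ for odd $p$ with $\nullity_pW=1$. They conjectured that $2v_p(\ell(Q))\le v_p(d_{n-1}d_n)$ for all odd $p$, which follows from (i). Their example with $\omega(G)=3^4\cdot19$ and $\ell(Q)=9$ shows that the exponent $2$ cannot be increased.

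To state the optimality of Theorem \ref{main}, we specify when two graphs have the same congruence data.

\begin{definition}\label{ext}
Let $R$ be a finite quotient ring of $\Z[x]$. A graph $G'$ is an \emph{$R$-extension} of $G$ if there are invertible matrices $X$ and $U$ over $R$ such that
\[
X^\top(xI-A(G'))X=(xI-A(G))\oplus U
\]
and the first $n$ entries of $X^\top e$ equal $1$.
\end{definition}

In this situation $\chi(A;x)$ and $\chi(A+J;x)$ generate the same ideal of $R$ for both graphs. The cokernel of $W$ is the $\Z[x]$-module presented by $[xI-A,\ e]$, so the two cokernels also agree after tensoring with $R$. The hypotheses of Theorems \ref{wtw} and \ref{chain} split into conditions on such data, one for each maximal ideal.

\begin{theorem}\label{opt}
For a graph $G$ and a maximal ideal $\m=(p,\phi)$, the following are equivalent:

\textup{(i)} $\m$ is singular for $G$;

\textup{(ii)} for every finite quotient ring $R$ of $\Z[x]$, there are a controllable $R$-extension $G'$ of $G$ and a matrix $Q\in\QQ(G')$ with $T(Q)\cong\Z[x]/\m$.
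\end{theorem}

In (ii) the matrix $Q$ has level $p$, so $G'$ is not DGS. Hence a test on congruence data can exclude $\Z[x]/\m$ from the modules $T(Q)$ only when Definition \ref{sing} already does so. This is the sense in which our criterion is optimal. We do not claim that it is necessary for $G$ itself to be DGS.

The paper is arranged as follows. Section 2 shows that singular ideals correspond exactly to certain self-dual lattices. Section 3 proves Theorems \ref{main} and \ref{level}, and Section 4 recovers Theorem \ref{wtw}. Theorem \ref{opt} is proved in Section 5. Section 6 constructs new DGS-graphs.

\section{A lattice characterization of singular ideals}

Fix $\m=(p,\phi)$ and let $d=\deg\phi$. Let $\Z_p$ be the ring of $p$-adic integers and $\OO=\Z_p[\lambda]$, where $\phi(\lambda)=0$. This is the unramified extension of $\Z_p$ of degree $d$. Put
\[
q_0(z)=\tfrac12z^\top Az=\sum_{i<j}a_{ij}z_iz_j,\qquad
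q_1(z)=\tfrac12z^\top(J-I)z=\sum_{i<j}z_iz_j .
\]
The form in \eqref{def} is $q=q_0+xq_1$. We have
\[
q(z+y)=q(z)+y^\top(A+x(J-I))z+q(y),
\]
and the first two congruences of \eqref{def} give $(A+x(J-I))z\equiv0\pmod\m$. Hence \eqref{def} depends only on $z$ modulo $\m$.

\begin{lemma}\label{concrete}
The ideal $\m$ is singular if and only if some $z\in\OO^n\setminus p\OO^n$ satisfies
\begin{equation}\label{conc}
Az\equiv\lambda z,\quad e^\top z\equiv0,\quad q_1(z)\equiv0\pmod p,\qquad
q_0(z)+\lambda q_1(z)\equiv0\pmod{p^2}.
\end{equation}
These conditions depend only on the line spanned by $z$ modulo $p$.
\end{lemma}

\begin{proof}
Let $\mathfrak n=(p,x-\lambda)\subset\OO[x]$. The map $\Z[x]/\m^2\to\OO[x]/\mathfrak n^2$ is bijective on residue fields. Its image contains $p$ and $\phi'(\lambda)(x-\lambda)$, where $\phi'(\lambda)$ is a unit, so it is onto. The target has $p^{3d}$ elements and the source has at most that many, so the map is an isomorphism. We may therefore read \eqref{def} in $\OO[x]/\mathfrak n^2$ and take $z\in\OO^n$. Now use $q=(q_0+\lambda q_1)+(x-\lambda)q_1$.
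\end{proof}

For odd $p$, the last two conditions say that $z^\top z\equiv0\pmod p$ and $z^\top(A-\lambda I)z\equiv0\pmod{p^2}$. Congruences of this type go back to Wang and Xu \cite{WX}, and are used in \cite{W13,GWW,WLW}. For $p=2$, the last condition is a congruence modulo $8$ for $z^\top(A+\lambda(J-I))z$.

\begin{lemma}\label{msq}
If $\m$ is singular, then $\chi(A+tJ;x)\in\m^2$ for every integer $t$.
\end{lemma}

\begin{proof}
Let $z$ satisfy \eqref{def} and put $M=xI-A-tJ$. Then $Mz\equiv0\pmod\m$ and $z^\top Mz=(x-t)(e^\top z)^2-2q(z)\in\m^2$. Over the local ring $\Z[x]/\m^2$, choose an invertible matrix $P$ with first column $z$. The first row and column of $P^\top MP$ lie in $\m$, and their common entry is zero. So its determinant is zero.
\end{proof}

Let $L=\Z_p^n$, and write $\Lambda^*$ for the dual of a lattice $\Lambda$ under the standard inner product.

\begin{definition}
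A $\Z_p$-lattice $\Lambda\subset\mathbb Q_p^n$ is \emph{admissible} if $\Lambda^*=\Lambda$, $e\in\Lambda$, and $q_0,q_1$ take values in $\Z_p$ on $\Lambda$. We put $T(\Lambda)=(L+\Lambda)/L$.
\end{definition}

Polarizing $q_0$ gives $A\Lambda\subset\Lambda^*=\Lambda$, so $T(\Lambda)$ is a finite $\Z[x]$-module. For $Q\in\QQ(G)$ we have $Q^\top(J-I)Q=J-I$. Hence $Q\Z_p^n$ is admissible, and $T(Q\Z_p^n)$ is the $p$-part of $T(Q)$.

The lattice constructed in the next proof is a neighbour of $L$ in the sense of Kneser \cite{K}. Self-dual lattices and traces of eigenvectors are also used in \cite{X}.

\begin{proposition}\label{lat}
The following are equivalent:

\textup{(i)} $\m$ is singular for $G$;

\textup{(ii)} $T(\Lambda)\cong\Z[x]/\m$ for some admissible $\Lambda$;

\textup{(iii)} $\Z[x]/\m$ is a composition factor of $T(\Lambda)$ for some admissible $\Lambda$.
\end{proposition}

\begin{proof}
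Clearly (ii) implies (iii). Assume (iii). A finite module is the direct sum of its primary components, so $T(\Lambda)$ has a submodule isomorphic to $\Z[x]/\m$. Hence $T(\Lambda)\otimes\OO$ has a nonzero element killed by $p$ and by $x-\lambda$. It is represented by a vector $y\in\Lambda\otimes\OO$ with $y\notin\OO^n$ and $py,(A-\lambda I)y\in\OO^n$. As $e^\top y$, $q_0(y)$ and $q_1(y)$ lie in $\OO$, the vector $z=py$ satisfies \eqref{conc}. This proves (i).

Assume (i), and let $z$ satisfy \eqref{conc}. By Hensel's lemma, $\OO^n$ is an orthogonal direct sum of $A$-invariant submodules, one for each irreducible factor of $\chi(A;x)$ over $\OO/p\OO$. Let $V$ be the summand of $x-\lambda$. Projecting $z$ to $V$ does not change it modulo $p$, so we may assume $z\in V$. For $y\in V$ we have
\[
q_1(z+py)\equiv q_1(z)-p\,y^\top z\pmod{p^2},
\]
and $y^\top z$ takes every value in $\OO$. We may thus assume $q_1(z)\equiv0\pmod{p^2}$, and then $q_0(z)\equiv0\pmod{p^2}$ as well.

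Let $Z=\{\Tr(cz):c\in\OO\}\subset L$, where the trace is taken entrywise. The $d$ Galois conjugates of $z$ lie in different summands. So they are independent modulo $p$, and pairwise orthogonal for both $I$ and $A$. It follows that $Z$ is a direct summand of $L$ of rank $d$, and that
\[
e^\top w\equiv0\pmod p,\qquad q_0(w)\equiv q_1(w)\equiv0\pmod{p^2}\qquad(w\in Z).
\]
Polarizing $q_1$ gives $w^\top w'\equiv0\pmod{p^2}$ for $w,w'\in Z$. Since $A\Tr(cz)\equiv\Tr(c\lambda z)\pmod p$, the space $(Z+pL)/pL$ is $A$-invariant and isomorphic to $\Z[x]/\m$. Define
\[
L_0=\{y\in L:y^\top Z\subset p\Z_p\},\qquad\Lambda=L_0+p^{-1}Z .
\]
For $y\in L_0$ and $w\in Z$, the numbers $y^\top w$, $y^\top Aw$ and $y^\top Jw$ are divisible by $p$. Hence the inner product, $q_0$ and $q_1$ are integral on $\Lambda$. Moreover $[\Lambda:L_0]=p^d=[L:L_0]$, so $\Lambda$ is self-dual, and $e\in L_0$. Thus $\Lambda$ is admissible, and $T(\Lambda)\cong(Z+pL)/pL$. This proves (ii).
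\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{level}}

We use the following standard reduction.

\begin{lemma}[\cite{JN,WX}]\label{red}
A controllable graph $G$ is DGS if and only if $\ell(Q)=1$ for every $Q\in\QQ(G)$.
\end{lemma}

The first part of Theorem \ref{level} rests on the fact that the dual of $W\Z^n$ is a cyclic $\Z[x]$-module. This fact also underlies the local theory in \cite{X}.

\begin{proof}[Proof of Theorem \ref{level}(i)]
Put $\ell=\ell(Q)$, $\mathcal W=W\Z^n$ and $L_0=\Z^n\cap Q\Z^n$. Both $\Z^n$ and $Q\Z^n$ are self-dual and $A$-invariant, and they lie between $\mathcal W$ and $\mathcal W^*$. Let $k$ be the exponent of $L_0/\mathcal W$. We first show that $\ell\mid k$.

Define $g$ by $W^\top g=(0,\ldots,0,1)^\top$. The integer matrix $(g^\top A^{i+j}e)_{0\le i,j<n}$ is anti-triangular with ones on the anti-diagonal. So $g,Ag,\ldots,A^{n-1}g$ is a basis of $\mathcal W^*$. Dualizing $kL_0\subset\mathcal W$ gives $k\mathcal W^*\subset\Z^n+Q\Z^n$. Hence there is $f\in\Z[x]$ with
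\[
y=f(A)g\in\Z^n,\qquad y'=(kI-f(A))g\in Q\Z^n .
\]
Take any $w\in\Z^n$ and write $w=h(A)g$ with $h\in\Z[x]$. Then $(kI-f(A))w=h(A)y'\in Q\Z^n$. Also $(A^jg)^\top f(A)w=(A^jy)^\top w\in\Z$ for all $j$, so $f(A)w\in\mathcal W\subset Q\Z^n$. Adding, we get $kw\in Q\Z^n$. Thus $kQ^\top$ is integral, and $\ell\mid k$.

Consequently $L_0/\mathcal W$ has an element of order $\ell$. The group $\Z^n/L_0$ has exponent $\ell$, so $\Z^n/\mathcal W$ also has an element of order $\ell$ modulo $L_0$. These two elements generate a subgroup of order divisible by $\ell^2$. The order of any subgroup of $\bigoplus_i\Z/d_i\Z$ with two generators divides $d_{n-1}d_n$, and (i) follows.
\end{proof}

For the second part we study the walk determinant as a polynomial. Let $\mathcal P$ be the polynomial ring over $\Z$ in variables $u_i,\beta_{ij},\beta'_{ij}$ $(1\le i\le j\le n)$. Let $B$ be the symmetric matrix with $B_{ii}=2\beta_{ii}$ and $B_{ij}=\beta_{ij}$ for $i<j$, and define $B'$ likewise. Put $S=uu^\top-B'$ and
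\[
\Omega=\det[u,(B\adj S)u,\ldots,(B\adj S)^{n-1}u]\in\mathcal P .
\]
We shall use twice that, over a discrete valuation ring, the valuation of a determinant is at least the nullity of the matrix over the residue field. The next lemma is a generic form of the known fact that $\omega(G)$ is an integer.

\begin{lemma}\label{two}
All coefficients of $\Omega$ are divisible by $2^{\lfloor n/2\rfloor}$.
\end{lemma}

\begin{proof}
Localize $\mathcal P$ at the prime ideal $(2)$. Then $\det S$ is a unit, since $S$ specializes to $I$. Over the residue field put $y_i=(S^{-1}B)^iS^{-1}u$ and $c_k=u^\top y_k$, so that $y_i^\top Sy_j=c_{i+j}$. As $B$ and $B'$ are alternating over this field,
\[
c_{2k+1}=y_k^\top By_k=0,\qquad c_{2k}=y_k^\top Sy_k=c_k^2 .
\]
Hence $c_k=0$ for all $k\ge1$. Let $Y$ be the span of all the $y_i$. The span of $y_1,y_2,\ldots$ is $S$-orthogonal to $Y$, so $\dim Y-1\le n-\dim Y$. The columns of the matrix defining $\Omega$ are multiples of the $Sy_i$. Its nullity is therefore at least $\lfloor n/2\rfloor$.
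\end{proof}

\begin{lemma}\label{weight}
Let $w_1\ge\cdots\ge w_n$ be integers with $w_i+w_{n+1-i}=0$. Give $u_i$ the weight $\max(w_i,0)$, and give $\beta_{ij}$ and $\beta'_{ij}$ the weight $\max(w_i+w_j,0)$. Then every monomial of $\Omega$ has weight at least $\sum_i|w_i|$.
\end{lemma}

\begin{proof}
For every such $w$, we have $w_i+w_j\ge0$ when $i+j\le n+1$, and $w_i+w_j\le0$ otherwise. So the weight of a fixed monomial and the sum $\sum|w_i|$ are both additive in $w$. Each $w$ is a sum of vectors consisting of $r$ ones, $n-2r$ zeros and $r$ minus ones. It suffices to treat one such vector.

Multiply each variable by $t$ to the power of its weight, and work over $\mathbb K[[t]]$, where $\mathbb K$ is the fraction field of $\mathcal P$. We must show that $t^{2r}\mid\Omega$. Use blocks of sizes $r,n-2r,r$. The first block of $u$ is divisible by $t$. In both $S$ and $B$, the $(1,1)$ block is divisible by $t^2$ and the $(1,2)$ block by $t$. At $t=0$ the blocks $S_{13}$ and $S_{22}$ are generic, so $S$ is invertible over $\mathbb K[[t]]$.

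Put $C=BS^{-1}$ and $D=\diag(t^{-1}I,I,tI)$. The matrices $DBD$ and $DSD$ are integral, and $\det D=1$. Hence $DCD^{-1}$ is integral, which means that $t\mid C_{12}$, $t\mid C_{23}$ and $t^2\mid C_{13}$. From $CS=B$ we obtain, at $t=0$,
\[
C_{11}=B_{13}S_{13}^{-1},\qquad C_{33}=(S_{13}^{-1}B_{13})^\top .
\]
These two matrices have the same characteristic polynomial $f$.

Now let $D_1=\diag(t^{-1}I,I,I)$. Then $\tilde u=D_1u$ and $\tilde C=D_1CD_1^{-1}$ are integral, and
\[
\tilde C\equiv\begin{pmatrix}C_{11}&*&0\\0&C_{22}&0\\0&*&C_{33}\end{pmatrix}\pmod t .
\]
Modulo $t$, this matrix is annihilated by $f(x)\chi(C_{22};x)$, which has degree $n-r$. So $[\tilde u,\tilde C\tilde u,\ldots,\tilde C^{n-1}\tilde u]$ has nullity at least $r$ modulo $t$, and its determinant is divisible by $t^r$. Up to a unit, $\Omega$ is $t^r$ times this determinant.
\end{proof}

\begin{proposition}\label{index}
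If $\Lambda$ is admissible, then $|T(\Lambda)|^2$ divides $\omega(G)$.
\end{proposition}

\begin{proof}
Choose a basis $b_1,\ldots,b_n$ of $L$ and integers $w_1\ge\cdots\ge w_n$ such that the $p^{-w_i}b_i$ form a basis of $\Lambda$. Both lattices are self-dual, and passing to dual bases replaces $w_i$ by $-w_i$. The uniqueness of elementary divisors gives $w_i+w_{n+1-i}=0$. In particular $|T(\Lambda)|^2=p^{\sum|w_i|}$.

Let $P=[b_1,\ldots,b_n]$, and specialize
\[
u=P^\top e,\qquad B=P^\top AP,\qquad B'=P^\top(J-I)P .
\]
Then $S=P^\top P$, and $\Omega$ becomes a unit multiple of $\det W$. Since $L$ and $\Lambda$ are admissible, the value of each variable has $p$-adic valuation at least its weight. Now apply Lemma \ref{weight} to the monomials of $2^{-\lfloor n/2\rfloor}\Omega$, which has integer coefficients by Lemma \ref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}(ii)]
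Apply Proposition \ref{index} to $Q\Z_p^n$ for every prime $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $G$ is controllable and has no singular ideal. By Proposition \ref{lat}, $T(Q)=0$ for every $Q\in\QQ(G)$, so $G$ is DGS by Lemma \ref{red}. If $\m$ is singular for a graph, Proposition \ref{lat} gives an admissible $\Lambda$ with $|T(\Lambda)|=p^{\deg\phi}$. The second assertion follows from Proposition \ref{index} and Lemma \ref{msq}.
\end{proof}

\section{On the case of square-free $d_n$}

Let $\N$ be the null space of $W^\top$ over $\F_p$, let $\rad\N=\N\cap\N^\perp$, and put
\[
g_p=\chi(A|_{\N};x),\qquad h_p=\chi(A|_{\rad\N};x).
\]
Then $h_p\mid g_p$, and Wang, Tang and Wang \cite{WTW} proved that $\Phi_p(G;x)=g_ph_p$. The degree condition of Theorem \ref{wtw} therefore says that each irreducible factor of multiplicity $k$ in $g_p$ has multiplicity at least $k-1$ in $h_p$. We show that, for $k\ge2$, multiplicity one in $h_p$ is enough. The proof uses the reduced walk matrix of Qiu et al.\ \cite{QWZ}.

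\begin{proposition}\label{gh}
If $p^2\nmid d_n$ and $(p,\phi)$ is singular, then $\phi\nmid h_p$ and $\phi^2\mid g_p$.
\end{proposition}

\begin{proof}
Let $r$ be the rank of $W$ over $\F_p$. Choose a monic $f\in\Z[x]$ of degree $r$ such that $y=f(A)e/p$ is integral. Then
\[
\det[e,\ldots,A^{r-1}e,y,\ldots,A^{n-r-1}y]=p^{r-n}\det W,
\]
which is prime to $p$ because $p^2\nmid d_n$. Extend scalars to $\OO/p\OO$. No eigenvector of $A$ is orthogonal to both $e$ and $y$. So if $z$ satisfies \eqref{conc}, then $z^\top y\not\equiv0\pmod p$, and $z$ spans the $\lambda$-eigenspace of $\N$.

Suppose that $\phi\mid h_p$. Then $z$ lies in $\rad\N$, and hence in the column space of $W$. That space is cyclic with characteristic polynomial $f$. Writing $f(x)=(x-\lambda)f_1(x)+f(\lambda)$, we see that $p\mid f(\lambda)$ and that we may take $z=f_1(A)e$. Then $(A-\lambda I)z=py-f(\lambda)e$, and
\[
z^\top(A-\lambda I)z\equiv p\,z^\top y\not\equiv0\pmod{p^2}.
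\]
The left side equals $2(q_0(z)+\lambda q_1(z))-\lambda(e^\top z)^2$, so this contradicts \eqref{conc}. Thus $\phi\nmid h_p$.

Since $z\in\N$, we have $\phi\mid g_p$. If this factor were simple, $z$ would span a primary component of $\N$. It is orthogonal to the other components, and $z^\top z=(e^\top z)^2-2q_1(z)\equiv0\pmod p$. Then $z\in\rad\N$, which we have just excluded.
\end{proof}

\begin{corollary}\label{sqfree}
Suppose that $d_n$ is square-free and that, for every odd prime $p\mid d_n$, each multiple irreducible factor of $g_p$ divides $h_p$. Then $G$ has no singular ideal, and so is DGS. In particular, Theorem \ref{main} implies Theorem \ref{wtw}.
\end{corollary}

\begin{proof}
Proposition \ref{gh} excludes the odd primes. At most $\lfloor n/2\rfloor$ invariant factors of $W$ are congruent to $2$ modulo $4$ \cite{W21}. Hence $\omega(G)$ is odd, and Theorem \ref{main} excludes $p=2$.
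\end{proof}

\section{On the optimality of the criterion}

In this section we prove Theorem \ref{opt}. We begin with the easier direction.

\begin{proof}[Proof of Theorem \ref{opt}, (ii)$\Rightarrow$(i)]
Take $R=\Z[x]/(2p^2,\phi^2)$. Since $2\Z[x]\cap(\phi^2)=(2\phi^2)$, the last condition of \eqref{def} is equivalent to
\[
x(e^\top z)^2-z^\top(xI-A)z\in2\m^2+(\phi^2).
\]
So \eqref{def} can be read over $R$. By Proposition \ref{lat}, some vector $z'$ satisfies \eqref{def} for $G'$. Write $X^{-1}z'=(z,z'')$ with $z\in R^n$. Then $Uz''\equiv0$, so $z''\equiv0\pmod\m$. As only $z'$ modulo $\m$ matters, we may assume $z''=0$. Now $z$ satisfies \eqref{def} for $G$.
\end{proof}

From now on $\m$ is singular for $G$. We may assume that $R=\Z[x]/(c,f)$, where $f$ is monic and $c$ is a positive multiple of $p$, because every finite quotient of $\Z[x]$ is a quotient of such a ring. We start from a graph that admits a switching of type $\m$. We then attach paths to give it the congruence data of $G$, and further graphs to make it controllable.

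There is a symmetric matrix $(b_{ij})$ over $\F_p$ with characteristic polynomial $\phi$. Indeed, multiplication by a root of $\phi$ is self-adjoint for each form $(s,t)\mapsto\Tr(\alpha st)$ on $\F_{p^d}$, and one of these forms has an orthonormal basis. For odd $p$, choose the norm of $\alpha$ so that the discriminant is a square. For $p=2$, take $\alpha=1$, which gives a nondegenerate form that is not alternating.

Take disjoint sets $C_i^+,C_i^-$ of size $p$ for $1\le i\le d$. For all $i,j$, join $C_i^+$ to $C_j^-$ by a regular bipartite graph whose degree is the residue of $-b_{ij}$ in $\{0,\ldots,p-1\}$. Add at least one isolated vertex, so that the resulting graph $\Gamma_0$ has order $n_0=n+2+2s$ for some $s\ge0$. Let $v_i$ equal $\pm1$ on $C_i^\pm$ and $0$ elsewhere, and put
\[
Q_0=I-\frac1p\sum_{i=1}^dv_iv_i^\top .
\]
This is a product of $d$ switching matrices of Wang, Qiu and Hu \cite{WQH}. The span of the $v_i$ is invariant under $A(\Gamma_0)$, and $A(\Gamma_0)v_i\equiv\sum_jb_{ij}v_j\pmod p$. So $Q_0$ is an orthogonal matrix that fixes $e$ and commutes with $A(\Gamma_0)$.

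Call a $(0,1)$-vector $a$ \emph{switchable} if $Q_0a$ is a $(0,1)$-vector. Examples are the indicator vectors of a vertex outside all $C_i^\pm$, of a pair with one vertex in each of $C_i^+$ and $C_i^-$, and of $C_i^+$. Hence the switchable vectors generate the lattice
\begin{equation}\label{sw}
\{a\in\Z^{n_0}:p\mid v_i^\top a\text{ for all }i\}=(\Z^{n_0}+Q_0\Z^{n_0})^* .
\end{equation}
Call a graph $\Gamma$ \emph{compatible} if it contains $\Gamma_0$ as an induced subgraph and every other vertex has a switchable neighbourhood in $\Gamma_0$. For such a graph,
\begin{equation}\label{comp}
Q=Q_0\oplus I\in\QQ(\Gamma)\qquad\text{and}\qquad T(Q)\cong\Z[x]/\m,
\end{equation}
since $T(Q)$ has the $\F_p$-basis $v_1/p,\ldots,v_d/p$, on which $x$ acts by $(b_{ij})$.

Put $M_0=xI-A(\Gamma_0)$, and enlarge the data of $G$ to the same size by setting
\[
M_1=(xI-A)\oplus\begin{pmatrix}x&1\\1&0\end{pmatrix}\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix}^{\oplus s},\qquad
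u_1=(\underbrace{1,\ldots,1}_{n+1},0,\ldots,0)^\top .
\]

\begin{lemma}\label{match}
There is an invertible matrix $X_0$ over $R$ such that $X_0^\top u_1=e$ and $\Sigma=X_0^\top M_1X_0-M_0$ is an $R$-linear combination of matrices $a{a'}^\top+a'a^\top$ with $a,a'$ switchable.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, it suffices to work over $\Z_{p'}[x]$ for each prime $p'\mid c$. Let $(M,u)$ be either $(M_0,e)$ or $(M_1,u_1)$, and put $E=xuu^\top-M$. In both cases $E$ has zero diagonal. So whenever $X_0^\top u_1=e$, the quadratic form $\frac12y^\top\Sigma y$ has integral coefficients. For $p'\ne p$ the switchable vectors span $\Z_{p'}^{n_0}$, and any invertible $X_0$ with $X_0^\top u_1=e$ will do.

For $p'=p$, we claim that each of the two pairs admits a basis $z_1,\ldots,z_d$, $w_1,\ldots,w_d$, $y_1,y_2,\ldots$ of $\Z_p^{n_0}$ with the following properties:
\begin{itemize}
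\item[(a)] $z_i^\top Mw_j\equiv x\delta_{ij}-b_{ij}$ and $z_i^\top My_j\equiv0\pmod p$;
\item[(b)] $\frac12z^\top Ez\equiv0\pmod{p^2}$ for every $z$ in the span of the $z_i$;
\item[(c)] $u^\top y_1=1$, and $u$ is orthogonal to the other basis vectors.
\end{itemize}
Consider either $G$, or $\Gamma_0$ with one of the added isolated vertices removed. Each has an admissible lattice $\Lambda$ with $T(\Lambda)\cong\Z[x]/\m$, given by Proposition \ref{lat} and by $Q_0$, respectively. Choose $z_i\in p\Lambda$ so that the $z_i/p$ form a basis of $T(\Lambda)$ on which $x$ acts by $(b_{ij})$. The $z_i$ are integral and independent modulo $p$, and $z_i^\top z_j\equiv0\pmod p$. Choose integral $w_j$ with $z_i^\top w_j=\delta_{ij}$. These $2d$ vectors have an invertible Gram matrix, so a basis of their orthogonal complement completes them to a basis. Finally adjoin the unit vectors of the remaining coordinates, and call the first of them $y_1$. Then (a) and (b) hold, $u^\top y_1=1$, $y_1^\top My_1=x$ and $z_i^\top My_1=0$.

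Replace every basis vector $v\ne y_1$ by $v-(u^\top v)y_1$. This gives (c). As $p\mid u^\top z_i$, it preserves (a). It changes $\frac12z^\top Ez$ by $-x(u^\top z)^2$, so it also preserves (b). The claim follows.

Let $X_0$ map the basis for $(M_0,e)$ to the basis for $(M_1,u_1)$. Then $X_0^\top u_1=e$ by (c). By (a) and (b), the form $\frac12y^\top\Sigma y$ has integral coefficients in the basis $z_i/p,w_j,y_k$ of $\Z_p^{n_0}+Q_0\Z_p^{n_0}$. It is therefore a $\Z_p[x]$-combination of products $(a^\top y)({a'}^\top y)$ with $a,a'$ in the dual lattice. The lemma follows from \eqref{sw}.
\end{proof}

Suppose we attach to a graph a new graph $H$ for which $N=xI-A(H)$ is invertible over $R$. Let the columns of $C$ be the neighbourhoods of the new vertices in the old graph. Block elimination transforms the pair formed by $\left(\begin{smallmatrix}M&-C\\-C^\top&N\end{smallmatrix}\right)$ and $e$ into
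\[
(M-CN^{-1}C^\top)\oplus N\qquad\text{and}\qquad(e+CN^{-1}e,\ e).
\]
We call $(-CN^{-1}C^\top,\ CN^{-1}e)$ the \emph{effect} of the attachment.

Let $\pi_j$ be the characteristic polynomial of the path $P_j$, so that $\pi_{-1}=0$, $\pi_0=1$ and $\pi_{j+1}=x\pi_j-\pi_{j-1}$. This recurrence is reversible, so the sequence is periodic in the finite ring $R^+=\Z[x]/(c,(x-2)^2f)$. Call an integer $m>\deg f+1$ \emph{good} if it is divisible by $c$ and by the period. For good $m$,
\begin{equation}\label{good}
\pi_m=1,\qquad\pi_{m-1}=0,\qquad\pi_{m-2}=-1\qquad\text{in $R^+$ and in $R$.}
\end{equation}

\begin{lemma}\label{paths}
Some compatible graph is an $R$-extension of $G$.
\end{lemma}

\begin{proof}
Consider the attachments to $\Gamma_0$ in which every column of $C$ is switchable. Effects add under disjoint unions and lie in a finite group, so they form a subgroup.

Take $H=P_m$ with $m$ good. By \eqref{good}, the $(1,j)$ entry of $N^{-1}$ is $\pi_{m-j}$. For $2\le j\le m$, give vertex $1$ the neighbourhood $a$ and vertex $j$ the neighbourhood $a'$. From this effect subtract the two effects obtained by using only one of these neighbourhoods. The result is $(-\pi_{m-j}(a{a'}^\top+a'a^\top),0)$. The polynomials $\pi_0,\ldots,\pi_{m-2}$ generate $R$ additively, so $(\Sigma,0)$ is an effect. The corresponding graph is an $R$-extension of $G$ by Lemma \ref{match}.
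\end{proof}

It remains to achieve controllability. Write $\rho_H(x)=e^\top(xI-A(H))^{-1}e$. Let $F$ be the graph on $\{1,\ldots,6\}$ with edges $12,13,23,24,35,56$. A direct calculation gives
\begin{equation}\label{F}
\chi(A(F);x)=x^6-6x^4-2x^3+7x^2+2x-1,\qquad\det W(F)=\pm8 .
\end{equation}

\begin{lemma}\label{neutral}
Let $\Xi$ be a finite set of real numbers and let $K>0$. There is a controllable graph $H$ such that

\textup{(i)} $\chi(A(H);x)=1$ and $\rho_H=0$ in $R$;

\textup{(ii)} no $\xi\in\Xi$ is an eigenvalue of $H$, and $|\rho_H(\xi)|>K$ for all $\xi\in\Xi$.
\end{lemma}

\begin{proof}
Let $H=F\circ P_m$ be obtained by identifying each vertex of $F$ with an end of its own copy of $P_m$, where $m$ is good. Wang, Yan and Mao \cite{WYM} proved that
\[
\det W(F\circ P_m)=\pm(\det A(F))^{\lfloor m/2\rfloor}(\det W(F))^m,
\]
so $H$ is controllable.

Let $\epsilon_j$ denote the unit vectors. Diagonalizing $A(F)$ splits $A(H)$ into the matrices $A_\theta=A(P_m)+\theta\epsilon_1\epsilon_1^\top$, where $\theta$ runs through the six distinct eigenvalues of $F$. None of these is $\pm1$, by \eqref{F}. Thus $\chi(A(H);x)=\prod_\theta(\pi_m-\theta\pi_{m-1})$ and $\rho_H=\sum_\theta n_\theta\rho_\theta$. Here $\rho_\theta=e^\top(xI-A_\theta)^{-1}e$, and $n_\theta>0$ is the squared length of the projection of $e$ to the $\theta$-eigenspace of $F$. From $(xI-A_\theta)e=(x-2)e+(1-\theta)\epsilon_1+\epsilon_m$ and Cramer's rule,
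\begin{equation}\label{rho}
(x-2)^2\rho_\theta=(x-2)m-(2-\theta)
+\frac{((1-\theta)^2+1)\pi_{m-1}-\theta\pi_{m-2}+2(1-\theta)}{\pi_m-\theta\pi_{m-1}} .
\end{equation}

Substitute $A(F)$ for $\theta$ on the right, sum all entries, and multiply by $\chi(A(H);x)$. This expresses $(x-2)^2e^\top\adj(xI-A(H))e$ by an identity in $\Z[x]$. In $R^+$ we have $\chi(A(H);x)=1$ by \eqref{good}, and the right side of \eqref{rho} reduces to $(x-2)m=0$. Cancelling the monic factor $(x-2)^2$ gives (i).

For (ii), let $m\to\infty$ through good values such that $m\alpha\to0$ modulo $2\pi$ for every $2\cos\alpha\in\Xi\cap(-2,2)$. This is possible by simultaneous approximation. There are three cases for $\xi\in\Xi$.

If $|\xi|<2$, then $(\pi_m,\pi_{m-1},\pi_{m-2})\to(1,0,-1)$ at $\xi$. The fraction in \eqref{rho} is bounded, so $\rho_\theta(\xi)=m/(\xi-2)+O(1)$.

If $|\xi|\ge2$ and $\xi\ne2$, write $\xi=t+t^{-1}$ with $|t|\ge1$. Then $|\pi_m|\to\infty$ and $\pi_m/\pi_{m-1}\to t$, so the same estimate holds for $\theta\ne t$. For the at most one eigenvalue $\theta=t$, the denominator is $t^{-m}$ and $|\rho_\theta(\xi)|$ grows like $t^{2m}$.

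If $\xi=2$, the solution of $(2I-A_\theta)y=e$ is
\[
y_j=\frac{m+1-j}{2}\Bigl(j+\frac{\theta m}{m+1-\theta m}\Bigr),
\]
so $\rho_\theta(2)\sim m^3/12$.

In each case $\pi_m-\theta\pi_{m-1}$ is eventually nonzero at $\xi$, and $|\rho_H(\xi)|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}, (i)$\Rightarrow$(ii)]
For a graph $\Gamma$, let $Y(\Gamma)$ be the span of its real eigenvectors orthogonal to $e$. Then $\Gamma$ is controllable if and only if $Y(\Gamma)=0$. By Lemma \ref{paths}, we can choose a compatible $R$-extension $\Gamma$ of $G$ with $\dim Y(\Gamma)$ minimal. In view of \eqref{comp}, it suffices to show that $Y(\Gamma)=0$.

Suppose not. The $(0,1)$-vectors on $\Gamma$ with switchable restriction to $\Gamma_0$ span the whole real space. So one of them, say $a$, is not orthogonal to $Y(\Gamma)$. Let $\Xi$ consist of the eigenvalues of $\Gamma$ and the real numbers $\xi$ for which
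\begin{equation}\label{sys}
(\xi I-A(\Gamma))y=a,\qquad e^\top y=-1
\end{equation}
has a solution. This set is finite, because the rational function $1+e^\top(xI-A(\Gamma))^{-1}a$ tends to $1$ at infinity. As $A(\Gamma)$ is symmetric, $\tau_\xi=a^\top y$ is the same for all solutions of \eqref{sys}.

Take $H$ from Lemma \ref{neutral}, with $K$ so large that $\rho_H(\xi)\tau_\xi\ne1$ whenever \eqref{sys} is solvable. Form $\Gamma'$ by joining every vertex of $H$ to the support of $a$. The effect is $(-\rho_Haa^\top,\rho_Ha)$, which vanishes over $R$. So $\Gamma'$ is again a compatible $R$-extension of $G$.

Let $(y,y')$ be an eigenvector of $\Gamma'$ orthogonal to $e$, with eigenvalue $\xi$. Put $\sigma=e^\top y'=-e^\top y$ and $\tau=a^\top y$. Then
\[
(\xi I-A(\Gamma))y=\sigma a,\qquad(\xi I-A(H))y'=\tau e .
\]
If $\xi\in\Xi$, the second equation gives $\sigma=\rho_H(\xi)\tau$. If $\sigma\ne0$, we can scale to $\sigma=1$. Then \eqref{sys} holds and $\rho_H(\xi)\tau_\xi=1$, a contradiction. Hence $\sigma=0$.

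Since $H$ is controllable, $y\ne0$. Thus $y$ is an eigenvector of $\Gamma$ lying in $Y(\Gamma)$, and $\xi\in\Xi$. It follows that $\tau=0$ and $y'=0$. Therefore $Y(\Gamma')$ embeds in $Y(\Gamma)\cap a^\perp$, contrary to the minimality of $\dim Y(\Gamma)$.
\end{proof}

\section{Application to DGS-graph construction}

Liu, Siemons and Wang \cite{LSW} constructed DGS-graphs by alternately adding isolated and dominating vertices, under conditions that keep $\omega$ odd and square-free. Theorem \ref{main} allows $\omega$ to contain arbitrarily high prime powers. Put $\delta(G)=\det A$ if $n$ is even, and $\delta(G)=\frac12\det A$ if $n$ is odd. This is an integer, because a symmetric integer matrix of odd order with even diagonal has even determinant.

\begin{theorem}\label{family}
Let $G_0$ be a controllable graph with no singular ideal, and let $G_{i+1}=\overline{G_i\cup K_1}$. If $\delta(G_0)$ and $\delta(G_1)$ are square-free, then every $G_i$ is controllable and has no singular ideal. In particular, every $G_i$ is DGS.
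\end{theorem}

\begin{proof}
The graph $G_{i+2}$ is the join of $G_i\cup K_1$ with one vertex. Expanding along its pendant vertex gives $\delta(G_{i+2})=-\delta(G_i)$, so every $\delta(G_i)$ is square-free, and in particular nonzero. For any graph $G$ we have $\det W(\overline G)=\pm\det W(G)$ and $\det W(G\cup K_1)=\pm\det A\,\det W(G)$ \cite{LSW}. Hence
\begin{equation}\label{rec}
\omega(G_{i+1})=\pm\delta(G_i)\,\omega(G_i),
\end{equation}
and every $G_i$ is controllable.

The substitution $x\mapsto-1-x$ turns \eqref{def} for a graph into \eqref{def} for its complement. It remains to show that $G\cup K_1$ has no singular ideal when $G$ has none and $\delta(G)$ is square-free. Suppose that $(z,z_0)$ satisfies \eqref{def} for $G\cup K_1$ at $\m$.

If $x\notin\m$, then $z_0\equiv0\pmod\m$. We may take $z_0=0$, and then $\m$ is singular for $G$, a contradiction.

If $\m=(p,x)$, Lemma \ref{concrete} lets us take $z\in\Z_p^n$ with $Az\equiv0\pmod p$ and $q_0(z)\equiv0\pmod{p^2}$. Since $z_0\equiv-e^\top z$, we have $z\not\equiv0\pmod p$. In a basis beginning with $z$, the form $A$ has matrix $DA'D$, where $D=\diag(p,1,\ldots,1)$ and $A'$ is integral and symmetric with even diagonal. Hence $p^2\mid\delta(G)$, again a contradiction.
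\end{proof}

\begin{example}\label{ex}
Let $G_0=\overline F$, with $F$ as in \eqref{F}. Then $\omega(G_0)=\pm1$, so $G_0$ has no singular ideal. We have $\det A(F)=-1$, $\det(I+A(F))=1$, and
\[
A(F)^{-1}e=(-1,1,0,2,1,1)^\top,\qquad(I+A(F))^{-1}e=(0,1,0,0,0,1)^\top .
\]
These give $\det A(G_0)=-1$ and $\det A(G_1)=4$, that is, $\delta(G_0)=-1$ and $\delta(G_1)=2$. By Theorem \ref{family}, every $G_i$ is DGS. By \eqref{rec},
\[
\omega(G_i)=\pm2^{\lfloor i/2\rfloor}.
\]

Let $i\ge2$. Then $\omega(G_i)$ is even, so neither Theorem \ref{wang} nor the criterion of \cite{GWW} applies. The last invariant factor of $W(G_i)$ is divisible by $4$, by the result of \cite{W21} quoted in Section 4. So Theorem \ref{wtw} does not apply either.

Finally, write $\chi=\chi(A;x)$ and $\psi=\chi(A;x)-\chi(A+J;x)$. Adding an isolated vertex replaces $(\chi,\psi)$ by $(x\chi,x\psi+\chi)$. For $G_1\cup K_1$ this gives $\chi\in(2,x)^2$ and $\psi(0)=-4$. All coefficients of $\psi$ are even for a graph of even order \cite[Section 4]{WTW}, so $\psi\in(2,x)^2$ too. Adding further isolated vertices only shrinks the ideal generated by $\chi$ and $\psi$, and complementation transforms it by $x\mapsto-1-x$. Hence for $G_i$ this ideal lies in $(2,x)^2$ or in $(2,x+1)^2$, and the hypothesis of Theorem \ref{chain} fails as well.
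\end{example}

\begin{thebibliography}{99}
\bibitem{GWW} S. Guo, W. Wang, W. Wang, Primary decomposition theorem and generalized spectral characterization of graphs, arXiv:2504.12932.
\bibitem{JN} C. R. Johnson, M. Newman, A note on cospectral graphs, J. Combin. Theory Ser. B 28 (1980) 96--103.
\bibitem{K} M. Kneser, Klassenzahlen definiter quadratischer Formen, Arch. Math. 8 (1957) 241--250.
\bibitem{LSW} F. Liu, J. Siemons, W. Wang, New families of graphs determined by their generalized spectrum, Discrete Math. 342 (2019) 1108--1112.
\bibitem{QWZ} L. Qiu, W. Wang, W. Wang, H. Zhang, Smith normal form and the generalized spectral characterization of graphs, Discrete Math. 346 (2023) 113177.
\bibitem{W13} W. Wang, Generalized spectral characterization of graphs revisited, Electron. J. Combin. 20(4) (2013) \#P4.
\bibitem{W17} W. Wang, A simple arithmetic criterion for graphs being determined by their generalized spectra, J. Combin. Theory Ser. B 122 (2017) 438--451.
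\bibitem{W21} W. Wang, On the Smith normal form of walk matrices, Linear Algebra Appl. 612 (2021) 30--41.
\bibitem{WLW} W. Wang, J. Luo, L. Wang, On the levels of rational regular orthogonal matrices for generalized cospectral graphs, arXiv:2602.14213.
\bibitem{WQH} W. Wang, L. Qiu, Y. Hu, Cospectral graphs, GM-switching and regular rational orthogonal matrices of level $p$, Linear Algebra Appl. 563 (2019) 154--177.
\bibitem{WTW} W. Wang, Q. Tang, W. Wang, Factorization of invariant polynomials and generalized spectral characterizations of graphs, arXiv:2605.02711.
\bibitem{WWZ} W. Wang, W. Wang, F. Zhu, An improved condition for a graph to be determined by its generalized spectrum, European J. Combin. 108 (2023) 103638.
\bibitem{WX} W. Wang, C.-X. Xu, A sufficient condition for a family of graphs being determined by their generalized spectra, European J. Combin. 27 (2006) 826--840.
\bibitem{WYM} W. Wang, Z. Yan, L. Mao, Proof of a conjecture on the determinant of the walk matrix of rooted product with a path, Linear Multilinear Algebra 72 (2024) 828--840.
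\bibitem{X} Z. Xiang, Almost all graphs are determined by their generalized spectrum, arXiv:2610.11047.
\end{thebibliography}

\end{document}
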